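\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\Nseq}{N^{\mathrm{seq}}}

\title{\textbf{Optimal allocation in platform trials with any number of arms,\\ and the cost of unknown entry times}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a platform trial, experimental treatments share a control group but are available for randomisation at different times. For period-adjusted analyses, Bofill Roig, Glimm, Mielke and Posch found the allocation that minimises the largest variance of the effect estimators when there are two experimental arms, and left the case of more arms open.
In this paper, we solve the problem for any number $K$ of arms and any pattern of entry and exit. With concurrent controls, the optimal allocation in all periods is given by a threshold rule with one weight per arm. With non-concurrent controls, it is characterised through the smallest balls enclosing certain points that represent the arms.
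We then drop the assumption that the entry times are known, and ask how many patients are needed for all arms to reach a target precision. With concurrent controls, applying the square root of $k$ rule to the unfinished arms needs at most 15\% more patients than the optimal design for known entry times, whatever $K$. Its excess is also at most of order $K^{2/3}$, and no rule without advance knowledge achieves a smaller order. With non-concurrent controls, the best order is $K^{1/2}$, up to a logarithmic factor. We illustrate the results in a trial with three experimental arms.
\end{abstract}

\section{Introduction}

Platform trials evaluate several treatments against a common control and admit new treatments while recruitment is ongoing. Since they run for a long time, the outcomes may be subject to time trends. The analysis is therefore often adjusted for periods, that is, for the time spans in which the allocation is constant. If the trend is additive and common to all arms, such an adjustment also allows an unbiased use of non-concurrent controls, who were recruited before the arm of interest entered \cite{lee,ncc}. Under either analysis, each control patient serves several comparisons, and the allocations in different periods have to be chosen jointly.

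Several authors have studied this choice. For $k$ arms that recruit simultaneously, the solution is the $1:\dots:1:\sqrt k$ rule \cite{dunnett}. Zhu and Wong \cite{zhu} considered comparisons of unequal importance in the same setting. Bennett and Mander \cite{bennett} optimised the allocation when an arm is added, for an analysis without period adjustment. Rosa and Harman \cite{rosa} treated dose-escalation studies, in which the cohorts have equal size and each admits one new dose. They proved that splitting each cohort equally between placebo and the newest dose minimises the largest variance, and reported no analytical description once a further cohort is added. Optimal designs under linear constraints can also be computed numerically by conic programming \cite{sagnol}.

The closest work is that of Bofill Roig, Glimm, Mielke and Posch \cite{source}, whose model and criterion we adopt. For two experimental arms and concurrent controls, they reduced the problem to one polynomial equation. For non-concurrent controls, they gave a formula for two periods and numerical solutions for three. They noted that with two arms the entry time need not be known in advance, and they posed the extension to more arms as an open problem. We are not aware of a later solution.

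Here, we characterise the optimal designs for any number of arms and any pattern of availability, with concurrent controls (Theorem~\ref{thm:cc}) and with non-concurrent controls (Theorem~\ref{thm:ncc}). The proofs use the duality approach that is classical in optimal design \cite{elfving,pukelsheim,sagnol}. Already with three arms, the optimal allocation depends on entry times that lie in the future. We therefore also determine how much is lost when these times are unknown, and give a simple rule for concurrent controls whose loss has the smallest possible order (Theorems~\ref{thm:online} and~\ref{thm:onlinencc}).

Section~\ref{sec:notation} describes the designs and the criterion. Sections~\ref{sec:cc} and~\ref{sec:ncc} give the optimal allocations for the two analyses, and Section~\ref{sec:online} deals with unknown entry times. An example and a discussion follow. The proofs for Section~\ref{sec:online} are in the Supplementary Material at the end of the paper.

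\section{Trial designs and optimality criterion}\label{sec:notation}

Consider $K$ experimental arms $i=1,\dots,K$, a control arm $0$, and periods $s=1,\dots,S$. Period $s$ contains a proportion $r_s>0$ of the $N$ patients. The set $I_s$ of arms available in period $s$ consists of the control and $k_s\ge1$ experimental arms. We assume only that each $W_i=\{s:i\in I_s\}$ is non-empty. A design $\mathbf p$ consists of proportions $p_{a,s}\ge0$ that vanish for $a\notin I_s$ and sum to one in each period. An arm \emph{recruits} in period $s$ if its proportion is positive. As in \cite{source}, sample sizes are real numbers. The outcomes are independent with variance $\sigma^2$, and have mean $\tau_s+\theta_a$ in arm $a$ and period $s$, where $\theta_0=0$.

With concurrent controls, $\theta_i$ is estimated by the inverse-variance weighted average of the period-wise mean differences to control. This estimator has variance $\sigma^2/(NJ_i)$, where
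\begin{equation}\label{eq:J}
J_i(\mathbf p)=\sum_{s\in W_i}r_s\,h(p_{i,s},p_{0,s}),\qquad h(x,y)=\frac{xy}{x+y},\quad h(0,0)=0 .
\end{equation}
With non-concurrent controls, arm $i$ is analysed after a given period $d_i\ge\max W_i$, by least squares from all data collected until then. The variance is $\sigma^2/(N\tilde J_i)$, where $N\tilde J_i$ is the residual sum of squares from regressing the indicator of arm $i$ on the other columns of the design matrix. Thus
\begin{equation}\label{eq:Jt}
\tilde J_i(\mathbf p)=\min\Big\{\sum_{s\le d_i}\sum_{a\in I_s}r_sp_{a,s}(\alpha_a-\beta_s)^2:\ \alpha_0=0,\ \alpha_i=1\Big\}.
\end{equation}
By truncation, the minimum may be restricted to $\alpha_a,\beta_s\in[0,1]$. We call $J_i$ and $\tilde J_i$ the information of arm $i$. A design is optimal if it minimises the largest variance, that is, if it attains
\[
J^*=\max_{\mathbf p}\min_iJ_i(\mathbf p)\qquad\text{or}\qquad \tilde J^*=\max_{\mathbf p}\min_i\tilde J_i(\mathbf p),
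\]
respectively. Both maxima are attained and positive.

We will use four standard facts.
(i) Both $J_i$ and $\tilde J_i$ are continuous, concave, non-decreasing and homogeneous of degree one in the cell sizes $r_sp_{a,s}$, and $J_i\le\tilde J_i$.
(ii) Merging periods that precede the analysis does not decrease the information, and splitting a period into two with the same allocation does not change it.
(iii) Expression \eqref{eq:Jt} is the effective conductance between $i$ and $0$ in the network that joins arm $a$ to period $s\le d_i$ with conductance $r_sp_{a,s}$ (see, e.g., \cite{bailey}). Conductances add in parallel and combine by $h$ in series.
(iv) If $F$ is continuous on a product of two compact convex sets, concave in its first argument and convex in its second, then $\max_x\min_yF(x,y)=\min_y\max_xF(x,y)$ (the minimax theorem \cite{sion}).

\section{Optimal designs}\label{sec:cc}

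Following \cite{source}, we distinguish three cases.
\begin{description}
\item[Case 1: Unrestricted optimisation.] Entry and exit times can be chosen.
\item[Case 2: Fixed entry times.] Only the exit times can be chosen.
\item[Case 3: Fixed entry and exit times.] All $r_s$ and $I_s$ are given.
\end{description}
An available arm need not recruit. By fact (ii), Case 2 is therefore the instance of Case 3 in which the periods start at the entry times and all arms remain available until the end. Likewise, Case 1 is the instance with one period. We first solve the general problem for concurrent controls.

Give each experimental arm a weight $u_i\ge0$, and write $x_+=\max(x,0)$. The \emph{threshold} $t_s=t_s(u)$ of period $s$ is the unique non-negative solution of
\begin{equation}\label{eq:t}
\sum_{i\in I_s\setminus\{0\}}(u_i-t_s)_+^2=t_s^2 .
\end{equation}
It is positive unless all available arms have weight zero. If $t_s>0$, consider the allocation determined by
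\begin{equation}\label{eq:rule}
p_{i,s}=p_{0,s}\Big(\frac{u_i}{t_s}-1\Big)_+,\qquad i\in I_s\setminus\{0\}.
\end{equation}

\begin{lemma}\label{lem:one}
Every allocation in period $s$ satisfies $\sum_iu_i^2h(p_{i,s},p_{0,s})\le t_s^2$. If $t_s>0$, equality holds if and only if \eqref{eq:rule} holds.
\end{lemma}

\begin{proof}
We omit the index $s$ and sum over the available experimental arms. For $x,y\ge0$, completing the square gives $u^2h(x,y)\le x(u-b)^2+yb^2$, with equality if and only if $x(u-b)=yb$. Taking $b_i=(u_i-t)_+$, we obtain
\[
\sum_iu_i^2h(p_i,p_0)\le\sum_ip_i\min(u_i,t)^2+p_0\sum_ib_i^2\le t^2 .
\]
Equality holds if and only if $p_i\min(u_i,t)=p_0b_i$ for all $i$, and $p_i=0$ whenever $u_i<t$. For $t>0$, this is \eqref{eq:rule}.
\end{proof}

\begin{theorem}\label{thm:cc}
Let $\Phi(u)=\sum_sr_st_s(u)^2$.
\begin{enumerate}
\item[(a)] $\Phi$ is a convex function of $(u_1^2,\dots,u_K^2)$, and $J^*=\min\{\Phi(u):u\ge0,\ \sum_iu_i^2=1\}$.
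\item[(b)] Fix a minimiser $u$. Call arm $i$ critical if $u_i>0$, and period $s$ critical if $t_s>0$. A design is optimal if and only if it satisfies \eqref{eq:rule} in every critical period and $J_i\ge J^*$ for every non-critical arm. The critical arms then have $J_i=J^*$.
\item[(c)] Suppose that, for some $u\ge0$ with $u\ne0$, a design satisfies \eqref{eq:rule} whenever $t_s>0$, and that every arm with $u_i>0$ attains the largest variance. Then the design is optimal and $u/\|u\|_2$ is a minimiser.
\item[(d)] Exactly one design is lexicographically optimal, meaning that it minimises the largest variance, subject to this the second largest, and so on. It is obtained by using \eqref{eq:rule} in the critical periods, deleting the critical arms and periods, and repeating.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:one}, $\Phi(u)=\max_{\mathbf p}\sum_iu_i^2J_i(\mathbf p)$. This is a maximum of linear functions of the $u_i^2$, and the minimax theorem gives (a). For every design and every $u\ge0$ with $\sum_iu_i^2=1$,
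\begin{equation}\label{eq:chain}
\min_iJ_i(\mathbf p)\le\sum_iu_i^2J_i(\mathbf p)\le\Phi(u).
\end{equation}
If $\mathbf p$ is optimal and $u$ is a minimiser, both ends equal $J^*$. The first equality gives $J_i=J^*$ for the critical arms, and the second gives \eqref{eq:rule}. Conversely, a design that satisfies \eqref{eq:rule} in the critical periods agrees there with an optimal design. Critical arms are available only in these periods, so they have $J_i=J^*$. This proves (b). In (c), rule \eqref{eq:rule} is unaffected by rescaling $u$, and both inequalities in \eqref{eq:chain} are equalities. Both ends thus equal $J^*$.

Finally, all optimal designs agree in the critical periods, where no non-critical arm recruits. Since $J^*>0$, each non-critical arm is available in some non-critical period. What remains is a problem of the same form with fewer arms, and (d) follows by induction.
\end{proof}

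Each step of this construction is a convex problem in at most $K-1$ variables, however many periods there are. The two ends of \eqref{eq:chain} enclose $J^*$ and can be used to certify a numerical solution.

\subsection{Case 1: Unrestricted optimisation}

With one period and $u_i=1$ for all $i$, we have $t=\sqrt K/(1+\sqrt K)$, and \eqref{eq:rule} is the square root rule. By Theorem~\ref{thm:cc}(c), we recover the classical value $J^*=1/f(K)$, where from now on
\[
f(k)=(1+\sqrt k)^2\quad(k\ge1),\qquad f(0)=0 .
\]

\subsection{Case 2: Fixed entry times}

Number the arms in order of entry, so that $W_1\supseteq\dots\supseteq W_K$. The threshold rule now also determines the exit times.

\begin{corollary}\label{cor:case2}
In the lexicographically optimal design, each arm recruits without interruption from its entry until it closes, and its allocation ratio to control never increases. The arms close in order of entry. In each period, an available later arm receives at least as many patients as an earlier one.
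\end{corollary}

\begin{proof}
Let $u$ be a minimiser, and suppose that $u_i>u_j$ for some $i<j$. Then arm $i$ and all periods in $W_j$ are critical. By \eqref{eq:rule}, $p_{i,s}>p_{j,s}$ whenever $p_{j,s}>0$. Hence $J_j<J_i=J^*$, a contradiction. Thus $u_1\le\dots\le u_K$, and by the same argument arms that enter together have equal weights. The critical arms and periods are therefore the last ones. Since $I_s$ grows with $s$, the thresholds are non-decreasing. A critical arm has the largest available weight in the period in which it enters, and this weight exceeds the threshold. For the critical periods, all claims now follow from \eqref{eq:rule}. The remaining problem is again of Case 2, and we conclude by induction.
\end{proof}

With two arms, the second of which enters in the first half of the trial, both arms recruit until the end \cite{source}. With three arms, it can be optimal to close the first arm early even though it overlaps with the second and all variances are equal (Section~\ref{sec:example}).

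\subsection{Case 3: Fixed entry and exit times}

Some properties of the solution can be stated without computing the weights.

\begin{corollary}\label{cor:case3}
\begin{enumerate}
\item[(a)] In every period, the lexicographically optimal design satisfies
\begin{equation}\label{eq:pyth}
p_{0,s}^2=\sum_{i\ge1}p_{i,s}^2,\qquad\text{and hence}\qquad \frac1{1+\sqrt{k_s}}\le p_{0,s}\le\frac12 .
\end{equation}
The ratio $(p_{i,s}+p_{0,s})/(p_{j,s}+p_{0,s})$ is the same in all periods in which both experimental arms $i$ and $j$ recruit.
\item[(b)] Suppose that the experimental arms cannot be divided into two non-empty groups that never share a period. Then using the square root of $k_s$ rule in every period is optimal if and only if it gives all arms the same variance.
\end{enumerate}
\end{corollary}

\begin{proof}
The identity in \eqref{eq:pyth} follows from \eqref{eq:t} and \eqref{eq:rule}, and implies $p_{0,s}\le1-p_{0,s}\le\sqrt{k_s}\,p_{0,s}$. Two arms that recruit in a common period are critical in the same step of Theorem~\ref{thm:cc}(d), and the ratio equals $u_i/u_j$. In (b), equal variances suffice by Theorem~\ref{thm:cc}(c) with equal weights. Conversely, suppose the rule is optimal. All available arms recruit, so an arm that shares a period with a critical arm is critical. Thus all arms are critical and have the same variance.
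\end{proof}

For $K=2$, the identity in \eqref{eq:pyth} rearranges to the relation $p_{0,2}=1/\{2(1-p_{2,2})\}-p_{2,2}$ of \cite{source}. For a single period, it is a property of the classical weighted square root allocation (cf.\ \cite{zhu}).

\section{Optimal allocation with non-concurrent controls}\label{sec:ncc}

With non-concurrent controls, the information is no longer a sum over periods, and each weight is replaced by a point in $K$ dimensions. A \emph{configuration} consists of $v_0=0$ and points $v_1,\dots,v_K\in[0,\infty)^K$ whose diagonal coordinates $u_i=v_i(i)$ satisfy $\sum_iu_i^2=1$. Let $\pi_s$ set to zero the coordinates $i$ with $d_i<s$, which belong to the arms already analysed. In this section, $c_s$ and $t_s$ denote the centre and radius of the smallest Euclidean ball containing the points $\pi_sv_a$, $a\in I_s$. The centre lies in the convex hull of these points. We write $\mathbf 1_a$ for the $a$th unit vector.

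\begin{theorem}\label{thm:ncc}
The value $\tilde J^*$ is the minimum of $\sum_sr_st_s^2$ over all configurations. Given a minimising configuration, a design is optimal if and only if the following conditions hold.
\begin{enumerate}
\item[(N1)] In each period, only arms with $\|\pi_sv_a-c_s\|_2=t_s$ recruit, and $c_s=\sum_ap_{a,s}\pi_sv_a$.
\item[(N2)] $\sum_sr_sp_{a,s}(\pi_sv_a-c_s)=\tilde J^*u_a\mathbf 1_a$ for $a=1,\dots,K$.
\item[(N3)] $\tilde J_i\ge\tilde J^*$ for every arm with $u_i=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a design and a configuration, let $Q_i=\sum_{s\le d_i}\sum_ar_sp_{a,s}\{v_a(i)-c_s(i)\}^2$. By \eqref{eq:Jt}, $u_i^2\tilde J_i$ is the minimum of this quadratic when only $v_0(i)=0$ and $v_i(i)=u_i$ are held fixed. Hence
\begin{equation}\label{eq:chain2}
\min_i\tilde J_i\le\sum_iu_i^2\tilde J_i\le\sum_iQ_i=\sum_sr_s\sum_ap_{a,s}\|\pi_sv_a-c_s\|_2^2\le\sum_sr_st_s^2 .
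\end{equation}
By the minimax theorem, $\tilde J^*=\max_{\mathbf p}\sum_i\lambda_i\tilde J_i(\mathbf p)$ for some probability vector $\lambda$. Insert \eqref{eq:Jt} and apply the minimax theorem again. This yields $\alpha^i_a,\beta^i_s\in[0,1]$ with $\alpha^i_0=0$, $\alpha^i_i=1$ and
\begin{equation}\label{eq:dual}
\tilde J^*=\sum_sr_s\max_{a\in I_s}\sum_{i:\,d_i\ge s}\lambda_i(\alpha^i_a-\beta^i_s)^2 .
\end{equation}
For the configuration $v_a(i)=\sqrt{\lambda_i}\,\alpha^i_a$, the $s$th maximum is at least $t_s^2$. Together with \eqref{eq:chain2}, this proves the first claim.

Now fix a minimising configuration. A design is optimal if and only if equality holds throughout \eqref{eq:chain2}. Equality in the last step is the first part of (N1). Equality in the second step is equivalent to the normal equations of the quadratics $Q_i$. These are the second part of (N1) and the coordinates $i\ne a$ of (N2). If they hold, expanding $Q_i$ gives
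\[
u_i^2\tilde J_i=Q_i=u_i\sum_sr_sp_{i,s}\{u_i-c_s(i)\}.
\]
For $u_i>0$, the coordinate $i=a$ of (N2) therefore says that $\tilde J_i=\tilde J^*$. For $u_i=0$, it holds automatically, since $Q_i=0$. Thus an optimal design satisfies (N1)--(N3). Conversely, these conditions give $\tilde J_i\ge\tilde J^*$ for all $i$.
\end{proof}

A minimising configuration is found by minimising the right-hand side of \eqref{eq:dual}, which is convex in the variables $\lambda_i$, $\lambda_i\alpha^i$ and $\lambda_i\beta^i$. Conditions (N1) and (N2) are then linear in $\mathbf p$. As before, we call the arms with $u_i>0$ critical.

\subsection{Cases 1 and 2: Free exit times}

In Case 1 there is one period, so $\tilde J_i=J_i$ and the square root rule is optimal. In Case 2, postponing an analysis cannot decrease the information, and we may take $d_i=S$ for all $i$. The allocation can then be read off the balls alone.

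\begin{corollary}\label{cor:bary}
Let $d_i=S$ for all $i$, and consider a period $s$ in which a critical arm is available. The point $v_0$ and the points of the available critical arms are affinely independent. In every optimal design, only these arms recruit in period $s$, and their proportions are the barycentric coordinates of $c_s$. In particular, the optimal allocation in this period is unique.
\end{corollary}

\begin{proof}
Take an optimal design and put $p_s=(p_{1,s},\dots,p_{K,s})'$. The information matrix $C=\sum_sr_s\{\operatorname{diag}(p_s)-p_sp_s'\}$ is positive definite, because all $\theta_i$ are estimable. Substituting (N1) into (N2) gives $\sum_bC_{ab}v_b=\tilde J^*u_a\mathbf 1_a$, so that $v_a(i)=\tilde J^*(C^{-1})_{ai}u_i$. The principal submatrices of $C^{-1}$ are non-singular. Hence the points of the critical arms are linearly independent.

Let $a\ge1$ be non-critical. By (N2), $v_a$ is the average of the $c_s$ with weights proportional to $r_sp_{a,s}$. Whenever $p_{a,s}>0$, we have $\|c_s\|_2\le t_s=\|v_a-c_s\|_2$, that is, $2v_a'c_s\le\|v_a\|_2^2$. Averaging gives $v_a=0$. Since the $c_s$ are non-negative, it follows that $c_s=0$ and $t_s=0$ whenever $p_{a,s}>0$. But $t_s>0$ if a critical arm is available. The claim now follows from (N1).
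\end{proof}

\subsection{Case 3: Fixed entry and exit times}

Theorem~\ref{thm:ncc} covers the analysis of each arm at its exit, $d_i=\max W_i$. For two arms, where only numerical solutions were obtained in \cite{source}, the optimum has a simple description. Let $I_1=\{0,1\}$, $I_2=\{0,1,2\}$ and $I_3=\{0,2\}$, and consider the non-trivial range $r_1,r_3<1/2$. Periods 1 and 3 contribute only through $h(p_{1,1},p_{0,1})$ and $h(p_{2,3},p_{0,3})$, so we use equal allocation there. With $(x,y,z)=(p_{0,2},p_{1,2},p_{2,2})$, fact (iii) gives
\[
\tilde J_1=\frac{r_1}4+r_2h(x,y),\qquad \tilde J_2=\frac{r_3}4+r_2h(z,x+\gamma y),\qquad \gamma=\frac{r_1}{r_1+4r_2y}.
\]

\begin{proposition}\label{prop:two}
The optimal allocation in period 2 is the unique solution with $x>y>0$, $z>0$ and $x+y+z=1$ of
\begin{equation}\label{eq:two}
z^2=(x^2-y^2)\,\frac{x+\gamma y}{x-\gamma y},\qquad h(z,x+\gamma y)-h(x,y)=\frac{r_1-r_3}{4r_2}.
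\end{equation}
\end{proposition}

\begin{proof}
The choice $x=1/2$, $r_2y=(1-2r_1)/4$, $r_2z=(1-2r_3)/4$ shows that $\tilde J^*\ge1/8$. Hence $x,y,z>0$ at an optimum. The gradients of $\tilde J_1$ and $\tilde J_2$ are positive multiples of $(y^2,x^2,0)$ and $(z^2,\gamma^2z^2,H^2)$, where $H=x+\gamma y$. Neither is parallel to $(1,1,1)$. By concavity and the minimax theorem, a positive allocation is thus optimal if and only if $\tilde J_1=\tilde J_2$ and
\[
Ay^2+z^2=Ax^2+\gamma^2z^2=H^2\qquad\text{for some }A>0 .
\]
Eliminating $A$ gives $x>y$ and \eqref{eq:two}. On the segment between two optima, both informations are constant. As $\gamma y$ is strictly concave in $y$, constancy of $\tilde J_2$ forces $y$ to be constant. Constancy of $\tilde J_1$ then forces $x$ to be constant.
\end{proof}

Equations \eqref{eq:two} parametrise all solutions explicitly. Given $y/x$ and $\gamma$, the first equation yields the allocation, the definition of $\gamma$ yields $r_1/r_2$, and the second equation yields $r_3/r_2$. Note that $x^2<y^2+z^2$, in contrast to \eqref{eq:pyth}. For $r_1=r_2=0.4$, the solution is $(0.388,0.154,0.458)$, in agreement with the numerical result in \cite{source}.

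\section{Allocation when the entry times are unknown}\label{sec:online}

If the entry times are unknown, it is natural to fix a target variance $V$ for all arms and to minimise the sample size. We count patients in units of $\sigma^2/V$, and in this section ``information'' means $NJ_i$ or $N\tilde J_i$. Each arm then needs information 1, and a trial in which $k$ arms start together needs $f(k)$ patients.

Time is measured by the number of patients so far, and the arms enter at times $\mathbf e=(e_1,\dots,e_K)$ with $0=e_1\le\dots\le e_K$. A design may use any finite number of periods, and an arm may recruit at any time after its entry. The \emph{size} of a design is the first time at which all $K$ arms have information at least 1. Patients who present while the platform waits for an arm are assigned to control and are counted, so that the size is proportional to the duration under constant accrual. Let $N^*(\mathbf e)$ and $\tilde N^*(\mathbf e)$ be the smallest sizes with concurrent controls and with non-concurrent controls, all arms being analysed at the end. They are obtained from Case 2 as the smallest $N$ with $NJ^*\ge1$ and $N\tilde J^*\ge1$. An arm's information is at most its number of patients, so
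\begin{equation}\label{eq:trivial}
N^*(\mathbf e)\ge\tilde N^*(\mathbf e)\ge e_j+K-j+1\qquad\text{for all }j .
\end{equation}

A rule assigns a design to each $\mathbf e$. It is \emph{non-anticipating} if the design up to any time depends only on $K$ and on the entries up to that time. We define the cost of unknown entry times as
\[
\Delta_K=\inf_{\text{non-anticipating rules}}\ \sup_{\mathbf e}\ \{\text{size under the rule}-N^*(\mathbf e)\},
\]
and define $\tilde\Delta_K$ in the same way for non-concurrent controls. For $K=2$, this cost is zero \cite{source}. For $K=3$ and concurrent controls, no non-anticipating rule is always optimal (Section~\ref{sec:example}).

\subsection{Concurrent controls}

The \emph{sequential square root rule} applies $1:\dots:1:\sqrt k$ allocation to the $k$ arms that have entered and have not yet reached the target. It is non-anticipating and does not even use $K$. It is an analogue of equipartition in processor scheduling \cite{edmonds}. Let $\Nseq(\mathbf e)$ be its size. Call a design \emph{balanced} if, in each period, the recruiting experimental arms have equal proportions. Balanced designs may delay or interrupt arms and may use any control proportion.

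\begin{theorem}\label{thm:online}
Consider the analysis with concurrent controls.
\begin{enumerate}
\item[(a)] For all $K$ and $\mathbf e$, the sequential square root rule has the smallest size among all balanced designs, including those chosen with knowledge of $\mathbf e$.
\item[(b)] For all $K$ and $\mathbf e$,
\[
\Nseq(\mathbf e)\le1.15\,N^*(\mathbf e)\qquad\text{and}\qquad \Nseq(\mathbf e)\le N^*(\mathbf e)+3K^{2/3}+3K^{1/3}+1 .
\]
\item[(c)] There is a constant $c>0$ such that $\Delta_K\ge cK^{2/3}$ for all large $K$.
\end{enumerate}
Thus $\Delta_K$ has exact order $K^{2/3}$, and the sequential square root rule attains this order.
\end{theorem}

The proof is in Section~\ref{app:cc} of the Supplementary Material. Parts (a) and (b) rest on dual weights constructed backwards from the course of the trial. For (c), the arms enter in groups, and the time of each entry is chosen so that the rule's earlier allocation turns out to be inefficient. Since $N^*\ge K$, part (b) also shows that the relative loss tends to zero as $K$ grows, uniformly in $\mathbf e$.

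\subsection{Non-concurrent controls}

With non-concurrent controls, arms that recruit in several periods link these periods, so that controls can be shared without keeping many arms far from their target. This changes the exponent.

\begin{theorem}\label{thm:onlinencc}
There are constants $c,C>0$ such that $c\sqrt K\le\tilde\Delta_K\le C\sqrt K\log K$ for all large $K$.
\end{theorem}

The proof is in Section~\ref{app:ncc} of the Supplementary Material.

\section{Example}\label{sec:example}

We consider three arms with concurrent controls, in the units of Section~\ref{sec:online}. The entry times
\[
e_2=\frac{35281}{11664}\approx3.02,\qquad e_3=e_2+\frac{875}{432}\approx5.05
\]
are chosen so that the solution is rational. The weights $u=(324,450,625)$ have thresholds $162$, $234$ and $325$. In the order control, arm 1, arm 2, arm 3, rule \eqref{eq:rule} gives
\[
1:1:0:0,\qquad 13:5:12:0,\qquad 13:0:5:12
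\]
in the three periods. Under $13:5:12$ allocation, the two experimental arms gain information $13/108$ and $26/125$ per patient. If period 3 has size $125/26$, all three arms end with information exactly 1. By Theorem~\ref{thm:cc}(b) and (c), this is the unique optimal design, also if the periods are subdivided. It closes arm 1 when arm 3 enters. Table~\ref{tab} compares it with other strategies. The sequential square root rule needs 3\% more patients, while keeping all arms open under a fixed rule needs 27\% or 32\% more.

\begin{table}[h]
\centering
\caption{Sample size, in units of $\sigma^2/V$, at which all three arms reach the target variance.}\label{tab}
\begin{tabular}{lrr}
\toprule
Allocation & Size & Ratio to optimum\\
\midrule
Optimal & 9.86 & 1.00\\
Sequential square root rule & 10.16 & 1.03\\
Square root of $k$, all arms recruit until the end & 12.51 & 1.27\\
One-to-one, all arms recruit until the end & 13.05 & 1.32\\
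\bottomrule
\end{tabular}
\end{table}

Now keep $e_2$, but let arm 3 enter at $e_3'=N^*(0,e_2)$, the smallest size for the first two arms alone. Note that $e_3'\ge e_2+4>e_3$. The optimal size is then $e_3'+4$. It can be attained only if arms 1 and 2 reach the target by time $e_3'$, and hence only if the optimal two-arm design is used until then. By Theorem~\ref{thm:cc}(b), that design has a constant allocation after $e_2$. This allocation is not $13:5:12$, under which both arms would recruit but arm 1 would end with more information than arm 2. The two optimal designs therefore differ between $e_2$ and $e_3$, and no non-anticipating rule produces both.

\section{Discussion}

We characterised the allocations that minimise the largest variance in platform trials with any number of arms. With concurrent controls, an arm recruits when its weight exceeds the threshold of the period, and the control proportion is the Euclidean length of the vector of experimental proportions. The square root of $k$ rule gives a lower bound for this control proportion. The weights have to be computed numerically in general, by solving a convex problem.

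With more than two arms, the optimum requires advance knowledge of the entry times. If the exit times are free, little is lost without this knowledge. Closing each arm at its target precision and using the square root rule for the others is the best balanced strategy, and its excess sample size has the smallest order possible. This guarantee concerns the completion of the whole trial and does not cover deadlines for individual arms.

Some questions remain open. We do not claim that the factor $1.15$ or the constants multiplying $K^{2/3}$ are best possible, and a logarithmic gap remains in Theorem~\ref{thm:onlinencc}. The rule used for its upper bound serves to identify the exponent. It relies on a common additive trend over long time spans and is not meant as a practical recommendation. For more than two arms analysed at different times with non-concurrent controls, Theorem~\ref{thm:ncc} describes all optimal designs, but we have not shown uniqueness. Finally, we assumed equal variances and real-valued sample sizes, and did not consider interim analyses.

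\newpage
\appendix
\section*{Supplementary Material}

\section{Proof of Theorem~\ref{thm:online}}\label{app:cc}

Under the sequential rule, each of $k$ recruiting arms gains information at rate $1/f(k)$, and the arms finish in order of entry. We list the $2K$ entries and completions chronologically. Among simultaneous events, completions precede entries, and events of the same type are ordered by arm number.

\subsection{Dual weights}

Let $w_q=f(q)-f(q-1)$, which is decreasing in $q\ge1$, and let
\[
\rho_l=\frac{f(l+1)/(l+1)}{f(l)/l}<1 .
\]
With $g(x)=1+x^{-1/2}$, we have $w_q=\int_{q-1}^qg$ for $q\ge2$, and $\rho_l=\{g(l+1)/g(l)\}^2$. Since $g$ is decreasing and log-convex, $g(x+1)/g(x)\ge g(l+1)/g(l)\ge\rho_l$ for $x\ge l$. Hence
\begin{equation}\label{eq:w}
w_{q+1}\ge\rho_lw_q\qquad\text{for }q>l\ge1 .
\end{equation}
For a set $A$ of arms, we write $\lambda(A)=\sum_{i\in A}\lambda_i$.

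\begin{lemma}\label{lem:dual}
There are $\lambda_1,\dots,\lambda_K\ge0$ and a non-decreasing step function $\nu\ge0$ on $[0,\Nseq]$, positive near $\Nseq$, such that $\sum_i\lambda_i=\int_0^{\Nseq}\nu$ and, for almost every $y$,
\begin{equation}\label{eq:core}
\lambda(A)\le\nu(y)f(|A|)\qquad\text{for every set $A$ of arms that have entered by time $y$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $j$ be the last arm that finds no arm recruiting when it enters. Put $\lambda_i=0$ for $i<j$, and $\nu=0$ before $e_j$. Let $A_1=\{j\},A_2,\dots,A_M=\{K\}$ be the sets of recruiting arms between successive events from then on. Each is a non-empty set of consecutive integers, and is in force for a time $\ell_m\ge0$.

We define the remaining weights backwards. Put $\lambda_K=4$ and $\nu_m=\lambda(A_m)/f(|A_m|)$. If $A_{m+1}$ arises from $A_m$ by the completion of arm $a$, put $\lambda_a=\nu_{m+1}w_{|A_m|}$. These numbers are positive. Let $\nu=\nu_m$ while $A_m$ is in force. Since each arm gains information exactly 1,
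\[
\sum_i\lambda_i=\sum_m\frac{\ell_m\lambda(A_m)}{f(|A_m|)}=\int_0^{\Nseq}\nu .
\]

We show by backward induction that $\lambda_i$ is non-decreasing in $i$ on $A_m$, and that the $l$ latest arms of $A_m$ have total weight at most $\nu_mf(l)$ for $l\le|A_m|$. This is clear for $m=M$. Assume it for $m+1$, and let $k=|A_m|$.

Suppose first that the event is the completion of $a=\min A_m$. Then $\nu_m=\nu_{m+1}$. The hypothesis for the $k-2$ latest arms gives $\lambda_{a+1}\ge\nu_{m+1}w_{k-1}\ge\lambda_a$. The bounds for $l<k$ are inherited, and $l=k$ gives equality.

Suppose next that the event is an entry. Monotonicity is inherited. For $1\le l\le k$, let $X$ be the weight of the $l$ latest arms of $A_m$, and $Y$ the weight of its other arms. The entering arm has weight at least $X/l$, and its weight plus $X$ is at most $\nu_{m+1}f(l+1)$. Therefore, using \eqref{eq:w},
\[
X\le\nu_{m+1}\rho_lf(l),\qquad Y\ge\nu_{m+1}\{f(k+1)-f(l+1)\}\ge\nu_{m+1}\rho_l\{f(k)-f(l)\}.
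\]
It follows that $X/(X+Y)\le f(l)/f(k)$, which is the required bound. This completes the induction. The case $l=k$ also gives
\begin{equation}\label{eq:nu}
\nu_m\le\rho_k\nu_{m+1},
\end{equation}
so $\nu$ is non-decreasing. Moreover, $\lambda_1\le\dots\le\lambda_K$.

It remains to include the finished arms. While $A_m$ is in force, a finished arm $i\ge j$ has rank $q=\max A_m-i+1>|A_m|$, counted from the latest entry. We claim that $\lambda_i\le\nu_mw_q$. Equality holds directly after its completion. Later completions change neither $\nu$ nor $q$. At an entry, \eqref{eq:w} and \eqref{eq:nu} give $\nu_{m+1}w_{q+1}\ge\nu_mw_q$. This proves the claim. Hence, for every $l$, the $l$ latest arms to have entered have total weight at most $\nu_mf(l)$. As the weights are non-decreasing, \eqref{eq:core} follows.
\end{proof}

\subsection{Parts (a) and (b)}

Consider any design, and let $x_i=h(p_i,p_0)$ be the rate at which arm $i$ gains information at time $y$. If the design is balanced and $A$ is the set of recruiting arms, Lemma~\ref{lem:one} with equal weights on $A$ gives $x_i\le1/f(|A|)$ for $i\in A$. Thus $\sum_i\lambda_ix_i\le\nu(y)$ by \eqref{eq:core}. A balanced design of size $N<\Nseq$ would then satisfy $\sum_i\lambda_i\le\int_0^N\nu<\int_0^{\Nseq}\nu$, contradicting Lemma~\ref{lem:dual}. This proves (a).

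For a general design, order the rates as $x_{(1)}\ge x_{(2)}\ge\dots$. By \eqref{eq:core} and Lemma~\ref{lem:one},
\[
\sum_i\lambda_ix_i=\int_0^\infty\lambda(\{i:x_i>z\})\,dz\le\nu(y)\sum_qw_qx_{(q)}\le\nu(y)\,t^2,
\]
where $t$ is the threshold for the weights $\sqrt{w_1},\dots,\sqrt{w_K}$. The numbers $(\sqrt{w_q}-1.072)_+^2$ are non-increasing in $q$ and vanish for $q>45$. The first ten sum to less than $1.081$, and those for $q=11,16,21$ are below $0.0052$, $0.0023$ and $0.0011$. Their total is therefore less than
\[
1.081+5(0.0052)+5(0.0023)+25(0.0011)=1.146<1.072^2 .
\]
Hence $t<1.072$ and $t^2<1.15$ for every $K$. For an optimal design, monotonicity of $\nu$ now gives
\[
\int_0^{\Nseq}\nu=\sum_i\lambda_i\le1.15\int_0^{N^*}\nu\le1.15\,\frac{N^*}{\Nseq}\int_0^{\Nseq}\nu ,
\]
which is the first bound in (b).

For the second, let $\mu=K^{2/3}$, and let $j$ now be the last arm that finds fewer than $\mu$ arms recruiting when it enters. The total information gained after $e_j$ is at most $\mu+K-j+1$. While $k$ arms recruit, the elapsed time exceeds the total information gained by $(1+2\sqrt k)/k$ per unit of total information, or equivalently by $1+2\sqrt k$ per unit gained by a single arm. Over all times with $k\ge\mu$, this excess is at most $K(\mu^{-1}+2\mu^{-1/2})$. By the choice of $j$, we have $k\ge\mu$ between $e_j$ and $e_K$. Arm $K$ therefore recruits at all other times after $e_j$, and these times contribute an excess of at most $1+2\sqrt\mu$. Adding up,
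\[
\Nseq\le e_j+K-j+1+3K^{2/3}+3K^{1/3}+1,
\]
and \eqref{eq:trivial} completes the proof of (b).

\subsection{Part (c)}

\paragraph{Time needed for given gains.}
We truncate the information of each arm at 1. If the vector of truncated informations increases by $x$ over an interval of length $\ell$, then
\begin{equation}\label{eq:low}
\ell\ge\|x\|_1+2\|x\|_2 .
\end{equation}
Indeed, if $p_0>0$, the rates $x_i=h(p_i,p_0)$ satisfy $p_i=x_i+x_ip_i/p_0\ge x_i+x_i^2/p_0$. Thus $1\ge\|x\|_1+p_0+\|x\|_2^2/p_0\ge\|x\|_1+2\|x\|_2$. If $p_0=0$, the rates vanish. Integration and the triangle inequality give \eqref{eq:low}, since truncation only reduces the gains.

Conversely, any non-zero vector of gains $x$ with entries in $[0,1]$ can be achieved in one period of length at most
\begin{equation}\label{eq:up}
\|x\|_1+2\|x\|_2+1 .
\end{equation}
To see this, assign $n_0=1+\|x\|_2$ patients to control and $x_i+x_i^2/(n_0-x_i)\le x_i+x_i^2/\|x\|_2$ patients to arm $i$.

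\paragraph{Two scenarios.}
For $y\in[0,1]$ and $q\in\{0,1\}$, define
\[
F_q(y)=\|(y,1-y)\|_2+\|(\tfrac12-y,\,y,\,q)\|_2,\qquad F_0^*=\frac{\sqrt5}2,\qquad F_1^*=F_1(\tfrac25)=\frac{\sqrt{13}}2 .
\]
By the triangle inequality, $F_0(y)>F_0^*$ unless $y=1/3$. Moreover, $F_1(1/3)=(2\sqrt5+\sqrt{41})/6>1.81>F_1^*$. Therefore
\[
\delta=\min_{0\le y\le1}\max_q\{F_q(y)-F_q^*\}>0 .
\]
Let $\varepsilon=\delta/26$ and $B=\lfloor K^{2/3}\rfloor$, with $K$ large.

Given a non-anticipating rule, we construct the entry times in consecutive rounds. Each round has three stages, of lengths
\[
\ell_1=\tfrac12B+\sqrt B+1,\qquad \ell_2=B+\tfrac{2\sqrt{13}}5\sqrt B+1,\qquad \ell_3=(\tfrac12+q)B+2\big(F_q^*-\tfrac{\sqrt{13}}5\big)\sqrt B+1 .
\]
A group of $B$ arms enters at the start of stage 1, and a second such group at the start of stage 2. Let $y$ be the average gain of the first group during stage 2 under the rule. At the end of stage 2, we choose $q$ with $F_q(y)\ge F_q^*+\delta$. If $q=1$, a third group of $B$ arms enters at that moment. The construction is well defined because the rule is non-anticipating.

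With knowledge of $q$, all arms of a round can be finished within that round, by \eqref{eq:up}. For $q=1$, use the per-arm gains $(\frac12,0,0)$, $(\frac25,\frac35,0)$ and $(\frac1{10},\frac25,1)$ for the three groups in the three stages. For $q=0$, use $(\frac12,0,0)$ in stage 1 and $(\frac12,1,0)$ in stages 2 and 3 together.

\paragraph{The rule falls behind.}
Let $D$ and $D'$ be the total information that the arms entered so far still lack under the rule, just before a round and at its end. Let $\xi_j\in[0,1]^3$ contain the average gains of the three groups in stage $j$, with a zero for a group that has not entered. The full vector of gains in stage $j$ has Euclidean length at least $\sqrt B\|\xi_j\|_2$, and the total gain in the round is $D+(2+q)B-D'$. Summing \eqref{eq:low} over the stages gives
\begin{equation}\label{eq:backlog}
D'-D\ge2\sqrt B\Big(\sum_j\|\xi_j\|_2-\tfrac12-F_q^*\Big)-3 .
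\end{equation}

Suppose that $D'\le\varepsilon B$. Then $\sum_j\xi_j$ is within $\varepsilon$ of $(1,1,q)$ in the norm $\|\cdot\|_1$. Also $\|\xi_j\|_1\le\ell_j/B$, so for large $B$ the three norms $\|\xi_j\|_1$ exceed $\frac12$, $1$ and $\frac12+q$ by at most $\varepsilon$ each. Their sum is at least $2+q-\varepsilon$, and hence each is within $3\varepsilon$ of the stated value. Consequently, $\xi_1$ is within $3\varepsilon$ of $(\frac12,0,0)$, $\xi_2$ is within $3\varepsilon$ of $(y,1-y,0)$, and $\xi_3$ is within $7\varepsilon$ of $(\frac12-y,y,q)$. Thus
\[
\sum_j\|\xi_j\|_2\ge\tfrac12+F_q(y)-13\varepsilon\ge\tfrac12+F_q^*+\delta/2 ,
\]
and \eqref{eq:backlog} gives $D'-D\ge\delta\sqrt B-3\ge\delta\sqrt B/2$.

Since initially $D=0$, one of the first $\sqrt B/13+1$ rounds ends with $D'>\varepsilon B$. Let $T$ be the end of the first such round. For large $K$, at most $3B(\sqrt B/13+1)<K$ arms have entered by then. Let the remaining $K'$ arms enter at time $T$. Then $N^*\le T+f(K')$, whereas by \eqref{eq:low} the rule has size at least $T+D'+K'+2\sqrt{K'}$. The difference is at least $\varepsilon B-1$, which proves (c). \qed

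\section{Proof of Theorem~\ref{thm:onlinencc}}\label{app:ncc}

\subsection{Upper bound}

\paragraph{The rule.}
Let $B=\lceil\sqrt K\rceil$, $L=\lceil\log_2B\rceil$ and $\eta=2(L+1)/(B-1)$, with $K$ so large that $\eta\le1/2$. Add $B^2-K\le2B$ fictitious arms that enter with arm $K$. Their patients in fact receive the control, which can only increase \eqref{eq:Jt} for the real arms. Divide the arms, in order of entry, into $B$ blocks of $B$ arms.

Period $b=1,\dots,B$ starts as soon as all of block $b$ has entered and the preceding period has ended. Period $B+1$ directly follows period $B$, and period indices above $B+1$ are read as $B+1$. Data from waiting times are not needed below. Each arm of block $b$ receives $1/(1-\eta)$ patients. Of these, $2^{-j-2}$ are recruited in period $b+2^j$, for each $j=0,\dots,L-1$. The remaining patients, more than $1/2$, are recruited in period $b$. The control receives one patient in each period $b\le B$, and $B$ patients in period $B+1$. This rule is non-anticipating.

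\paragraph{Every arm reaches the target.}
Fix an arm $i$, and for the moment use only data from the other arms. For $b\le B$ and $j<L$, compare the patients of block $b$ that were deferred by $2^j$ periods with an equally large subsample from each of the same arms in period $b$. The subsamples for different $j$ can be taken disjoint. We obtain independent unbiased estimators of $\tau_{b+2^j}-\tau_b$ with variance at most $2^{j+3}/(B-1)$, in units of $V$. For $b>B$, these differences are zero. By telescoping,
\[
\tau_s=2^{-L}\sum_{b=s}^{s+2^L-1}\tau_b-\sum_{j=0}^{L-1}2^{-j-1}\sum_{b=s}^{s+2^j-1}(\tau_{b+2^j}-\tau_b).
\]
The control means estimate the first term with variance at most $2^{-L}+1/B\le2/B$. Each $j$ adds at most $4^{-j-1}\,2^j\,2^{j+3}/(B-1)=2/(B-1)$. So each $\tau_s$, and hence each convex combination of the $\tau_s$, has an unbiased estimator with variance at most $\eta$ that is independent of the data of arm $i$.

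The mean outcome of arm $i$ has variance $1-\eta$, and its expectation is $\theta_i$ plus such a convex combination. Subtraction gives a linear unbiased estimator of $\theta_i$ with variance at most 1. By the Gauss--Markov theorem, arm $i$ reaches the target.

\paragraph{The size.}
Let $b\le B$ be the last period that starts exactly at the entry time $e_{bB}$ of the last arm of its block. Period 1 has this property. There is no waiting after $e_{bB}$. The patients deferred from earlier blocks to periods $b,b+1,\dots$ number at most $\sum_{j<L}2^jB\,2^{-j-2}=LB/4$. Thus the size is at most
\[
e_{bB}+\frac{(B-b+1)B}{1-\eta}+\frac{LB}4+2B\le e_{bB}+K-bB+2\eta B^2+\frac{LB}4+5B .
\]
By \eqref{eq:trivial}, $\tilde N^*\ge e_{bB}+K-bB$, also when $bB>K$. The remaining terms are $O(\sqrt K\log K)$.

\subsection{Lower bound}

Suppose that, along a sequence $K\to\infty$, there are non-anticipating rules whose excess is $o(\sqrt K)$ uniformly in $\mathbf e$. Let $B=\lfloor K/145\rfloor$, $B'=K-B$ and $m=\sqrt B$, so that $\sqrt{B'}/m\to12$. A group $P$ of $B$ arms enters at time 0. The group $Q$ of the other $B'$ arms enters either early, at time $B$, or late, at time $f(B)$.

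\paragraph{Reduction to three periods.}
Divide the trial at time $B$ and at the entry of $Q$, and merge the periods within each of the three resulting intervals. The second interval is empty for early entry. Then average the cell sizes over permutations of the arms within $P$ and within $Q$. By facts (i) and (ii), all arms still reach the target.

In such a symmetric design, the contrasts within a group are orthogonal to the other model terms. An arm in a group with $b$ arms and $n$ patients in total therefore has variance $(b-1)/n+R$, where $R$ is the variance obtained when each group is treated as a single arm. Reaching the target thus requires
\begin{equation}\label{eq:group}
n\ge(b-1)(1+R).
\end{equation}

Let the control have $c_1m$, $c_2m$ and $c_3m$ patients in the three intervals, and let $P$ have $B-c_1m$, $a_2m$ and $a_3m$. For late entry, $a_2+c_2=2+1/m$, and for early entry, $a_2=c_2=0$. Since the rule is non-anticipating, $c_1$ is the same in both scenarios. With $G=c_1+h(a_2,c_2)$, fact (iii) gives
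\[
1/R_P\le m(G+a_3),\qquad 1/R_Q\le m\{c_3+h(a_3,G)\}.
\]
Applied to $P$, inequality \eqref{eq:group} yields
\begin{equation}\label{eq:P}
a_2+a_3-c_1+\frac1m\ge\frac{1-1/B}{G+a_3}.
\end{equation}
Put $H=m\{c_3+h(a_3,G)\}$. Applied to $Q$, inequality \eqref{eq:group} shows that the third interval has length at least
\begin{equation}\label{eq:Q}
B'-1+\frac{B'-1}H+H+m\{a_3-h(a_3,G)\}\ge f(B')-4+\frac{m\,a_3^2}{a_3+G}.
\end{equation}

\paragraph{Late entry.}
Two consecutive multi-arm trials show that $\tilde N^*\le f(B)+f(B')$. By \eqref{eq:Q}, $a_3^2/(a_3+G)\to0$. Since \eqref{eq:P} implies $G\le a_3+O(1)$, we conclude that $a_3\to0$ and that $c_1$ is bounded. At any limit point of $(a_2,c_1,c_2)$, inequality \eqref{eq:P} gives $G>0$ and $a_2\ge c_1+1/G$. Hence
\[
2=a_2+c_2\ge G+\frac1G+c_2-h(a_2,c_2)=G+\frac1G+\frac{c_2^2}2 .
\]
This forces $G=1$ and $c_2=0$. Therefore $c_1\to1$.

\paragraph{Early entry.}
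Now $G=c_1\to1$, and \eqref{eq:P} gives $\liminf a_3\ge\sqrt2$. Since $2/(\sqrt2+1)>0.82$, it follows from \eqref{eq:Q} that the rule has size at least $B+f(B')+0.82m$ for large $K$.

With knowledge of the early entry, use instead the symmetric design with $c_1=0.6$, $a_3=1.2$ and $c_3=11.6$. Then $h(a_3,c_3)=1.0875$ and $h(a_3,c_1)=0.4$. The arms of $P$ have variance
\[
\frac{B-1}{B+0.6m}+\frac{1+o(1)}{1.6875\,m},
\]
which is below 1 for large $K$, because $1/1.6875<0.6$. Moreover, $R_Q=\{1+o(1)\}/(12m)$ when $Q$ has at least $B'$ patients, so $B'+\{12+o(1)\}m$ patients suffice for $Q$. This design has size $B+f(B')+\{0.8+o(1)\}m$. The excess of the rule is therefore at least $\{0.02-o(1)\}m$, a contradiction. Hence $\liminf_K\tilde\Delta_K/\sqrt K>0$. \qed

\end{document}
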